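\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\Var}[1]{\operatorname{Var}(#1)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title{Plane curves and finite sets: an elementary bi-interpretation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic zero. Berarducci and Gallinaro proved that the poset of points and irreducible curves of $\mathbb P^2(K)$ is bi-interpretable with $K$ equipped with a sort for its finite subsets. We give a short proof of their theorem, for the same fields and with the same parameters. The lines are recognized by means of B\'ezout's theorem and the computation of one derivative, with no use of Jacobians. In the other direction, the zeros of a polynomial are defined by a linear condition on coefficients, with no use of recursion.
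\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Let $K$ be an algebraically closed field of characteristic zero. Tressl \cite{Tre} interpreted arithmetic in the poset of Zariski closed proper subsets of $\mathbb P^2(K)$, and asked whether arithmetic, and $K$ itself, can be recovered from the smaller poset $\Var K$ of the irreducible ones. Both questions were settled by the main theorem of Berarducci and Gallinaro \cite[Theorem 13.4 and Remark 13.6]{BG}: once four points are named, $\Var K$ is bi-interpretable with $(K,\Fin(K))$, the field with a second sort for its finite subsets. The purpose of this paper is to give an elementary proof of this result (Theorem \ref{thm:main}).

In \cite{BG} each of the two interpretations rests on a substantial tool. The field is found through a theorem of Davis and Maroscia \cite{DM}, by which lines and conics are the only curves all of whose points can be cut out, one at a time, by other curves. The proof in the Appendix of \cite{BG} uses the Jacobian, the existence of non-torsion points on it (a delicate matter when $K$ is countable), normalization, and the structure of generalized Jacobians. For the converse interpretation one has to evaluate polynomials of unbounded degree. This is done there by a recursion theorem \cite[Theorem 5.7]{BG}, which in turn requires a coding of finite sets of finite sets.

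We need neither tool. In place of one curve we consider two, meeting at a single point, and ask that any two further points, one on each, can be cut out simultaneously by a third curve. This happens only for a pair of lines (Proposition \ref{prop:lines}). Otherwise the curves would share a tangent vector, by B\'ezout's theorem, and differentiating a suitable function along that vector gives a contradiction. The argument is the same for smooth and singular curves of any genus. As for polynomials, we only have to know where they vanish. Now $F(a)=0$ means that $F$ lies in the ideal generated by the $x_i-a_i$, and this can be written down coefficient by coefficient (Proposition \ref{prop:zeros}).

Let us indicate what is taken from earlier work. The criterion for lines is a planar form of ideas of Koll\'ar \cite{Kol}, see also \cite{KLOS}. He recognizes projective space from its Zariski topology by studying which subsets of the union of a line and a hyperplane are cut out by divisors. He also detects transversality by the \emph{linking} of divisors, comparing sections on a scheme-theoretic intersection; our derivative is an explicit comparison of this kind. His theory is built for general varieties, using Picard groups and the ranks of commutative algebraic groups. We use none of its results: what we add is a direct proof in the plane, and its application to definability. Topological reconstruction has recently been treated by model-theoretic methods in \cite{CO}, for uncountable fields. The two easy codings in Lemma \ref{lem:coding} come from \cite[Lemmas 3.4 and 3.6]{BG}, where the first is attributed to Mamino, and we reprove them. The connection between polynomial rings and weak second-order logic goes back to Bauval \cite{Bau}. The construction of coordinates from lines is classical \cite{HarP}.

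\subsection{Organisation of the paper} Section \ref{sec:prelim} fixes the terminology. We define the curves in $(K,\Fin(K))$ in Section \ref{sec:wso}, and the lines in $\Var K$ in Section \ref{sec:lines}. The proof of the theorem is completed in Section \ref{sec:main}.

Section \ref{sec:complex} is a supplement, with short derivations of further results of \cite{BG} on the complex field. The explicit axiom system of \cite{BG} and its non-standard models are not treated here.

\section{Preliminaries on interpretations}\label{sec:prelim}
Throughout, $K$ is algebraically closed of characteristic zero. A \emph{curve} is an irreducible curve in $\mathbb P^2(K)$, identified with its set of points. A \emph{form} is a non-zero homogeneous polynomial $F$ in three variables, and $V(F)\subseteq \mathbb P^2(K)$ is its zero set. Since the points are the minimal elements of $\Var K$, we may regard this poset as a structure with two sorts, points and curves, related by membership. Likewise $(K,\Fin(K))$ consists of the field $K$, the set of its finite subsets, and membership.

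Definability in a structure $\mathcal A$ is understood in $\mathcal A^{eq}$, so quotients by definable equivalence relations are allowed, and ``$0$-definable'' means definable without parameters.

\begin{defn}
An \emph{interpretation} of $\mathcal B$ in $\mathcal A$ is a structure definable in $\mathcal A$ together with an isomorphism from it onto $\mathcal B$. Interpretations in both directions compose to give isomorphisms $\mathcal A'\to\mathcal A$ and $\mathcal B'\to \mathcal B$, with $\mathcal A'$ definable in $\mathcal A$ and $\mathcal B'$ in $\mathcal B$. They form a \emph{bi-interpretation} if these isomorphisms are definable in $\mathcal A$ and $\mathcal B$ respectively.
\end{defn}

\begin{rem}\label{rem:first-sort}
In both of our structures the second sort is a family of subsets of the first. Hence an isomorphism $\theta:\mathcal A'\to\mathcal A$ as above is definable as soon as it is definable on the first sort. Indeed, on the second sort $\theta(S')=S$ is equivalent to $\forall x\,(x\in S'\leftrightarrow\theta(x)\in S)$, where $x$ ranges over the first sort of $\mathcal A'$.
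\end{rem}

\section{Polynomials in weak second-order logic}\label{sec:wso}
In this section definability refers to $(K,\Fin(K))$.

\begin{lem}\label{lem:coding}\mbox{}
\begin{enumerate}
\item For each $n\geq 1$, the finite subsets of $K^n$ form a $0$-definable family.
\item The set $\N\subset K$ is $0$-definable.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $\pi_t(x)=x_1+tx_2+\dots+t^{n-1}x_n$ and consider the sets
\[\{x\in A^n\mid \pi_t(x)\in B\},\qquad A,B\in\Fin(K),\ t\in K.\]
They are finite. Conversely, given a finite $S\subset K^n$, take a finite $A$ with $S\subseteq A^n$. For distinct $x,y\in A^n$ the difference $\pi_t(x)-\pi_t(y)$ is a non-zero polynomial in $t$, so some $t\in K$ makes $\pi_t$ injective on $A^n$. Taking $B=\pi_t(S)$ we obtain $S$.

(2) Say that a finite set $S$ is \emph{descending} if $b-1\in S$ for all non-zero $b\in S$. Each $a\in\N$ lies in the descending set $\{0,\dots,a\}$. No $a\notin\N$ lies in one, since it would be accompanied by the infinitely many elements $a-1,a-2,\dots$
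\end{proof}

Fix $n$. We code a polynomial $F=\sum_m F[m]\,x^m\in K[x_1,\dots,x_n]$ by the set of pairs $(m,F[m])$ with $F[m]\neq0$. The codes are exactly the finite subsets of $\N^n\times K^\times$ which are graphs of partial functions on $\N^n$. By Lemma \ref{lem:coding} we can therefore quantify over polynomials, and the map $(F,m)\mapsto F[m]$ is $0$-definable. Here we allow $m\in\Z^n$, with $F[m]=0$ if some entry of $m$ is negative.

\begin{prop}\label{prop:zeros}
The relation $F(a)=0$, for $F\in K[x_1,\dots,x_n]$ and $a\in K^n$, is $0$-definable.
\end{prop}
\begin{proof}
We have $F(a)=0$ if and only if $F=\sum_i(x_i-a_i)G_i$ for some polynomials $G_i$. With $e_1,\dots,e_n$ the standard basis of $\Z^n$, this reads
\[\exists G_1,\dots,G_n\ \forall m\in\Z^n\quad F[m]=\sum_{i=1}^n\bigl(G_i[m-e_i]-a_i\,G_i[m]\bigr).\]
Since $n$ is fixed, this is a first-order formula.
\end{proof}

\begin{cor}\label{cor:curves}
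$\Var K$ is interpretable in $(K,\Fin(K))$ without parameters, the points being represented by $(K^3\setminus\{0\})/K^\times$.
\end{cor}
\begin{proof}
A non-zero $F\in K[x_1,x_2,x_3]$ is a non-constant form if and only if there is $d\neq 0$ such that $m_1+m_2+m_3=d$ whenever $F[m]\neq0$. By Proposition \ref{prop:zeros} the zero sets of such forms are a $0$-definable family. Every curve belongs to this family, every member of the family contains a curve, and no curve properly contains another. So the curves are its minimal members under inclusion. We represent them by the non-constant forms $F$ with $V(F)$ minimal, modulo the definable relation $V(F)=V(G)$.
\end{proof}

\section{Defining the lines inside the poset}\label{sec:lines}
We use only the following textbook facts. Recall that a curve has finitely many singular points, and that at a smooth point a non-zero rational function on the curve has an order, which is non-negative exactly when the function is regular there.

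\begin{fact}\label{fact:curves} Let $C$ be a curve.
\begin{enumerate}
\item \textup{(B\'ezout, \cite[\S5.3]{Ful})} If a form $F$ does not vanish identically on $C$, the intersection multiplicities of $F$ and $C$ at the points of $V(F)\cap C$ add up to $\deg F\cdot\deg C$.
\item \textup{(\cite[\S3.3]{Ful})} At a smooth point of $C$ the multiplicity is the order of vanishing of $F$ along $C$. Two curves which are smooth at a common point, with distinct tangents, meet there with multiplicity $1$.
\item \textup{(\cite[Theorem I.3.4(a)]{Har})} A rational function on $C$ which is regular at every point is constant.
\end{enumerate}
\end{fact}

The next definition is modelled on the free linking of \cite{Kol}.

\begin{defn}\label{defn:linked}
Two curves $A,B$ are \emph{freely linked} if $A\cap B$ consists of a single point $O$ and, for all $P\in A\setminus\{O\}$ and $Q\in B\setminus\{O\}$, there is a curve $D$ with
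\[D\cap A=\{P\},\qquad D\cap B=\{Q\}.\]
\end{defn}

\begin{prop}\label{prop:lines}
Two curves are freely linked if and only if they are distinct lines.
\end{prop}
\begin{proof}
For distinct lines, take as $D$ the line through $P$ and $Q$.

Conversely, let $A,B$ be freely linked, of degrees $a,b$, and suppose that $ab>1$. Choose affine coordinates $x,y$ with origin at the common point $O$ and with no singular point of $B$ at infinity. By B\'ezout's theorem $A$ and $B$ meet at $O$ with multiplicity $ab>1$. By Fact \ref{fact:curves}(2), the gradients at $O$ of their irreducible equations are then linearly dependent (one or both may be zero). After a linear change of $x,y$ we may assume that both gradients have first component $0$.

For $u\in K(x,y)$ regular at $O$, write $\partial u=\frac{\partial u}{\partial x}(O)$. Then
\begin{equation}\label{eq:tangent}
u\text{ is constant on }A\text{ or on }B\implies\partial u=0,
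\end{equation}
because $u-u(O)$ is in that case the equation of the curve times a function regular at $O$.

Choose $c\in K$ such that $f=x+c$ vanishes neither at $O$ nor at a singular point of $B$; in particular $c\neq0$. The zeros and poles of $f$ on $B$ are then smooth points $Q_1,\dots,Q_r$ different from $O$. Let $n_i\in\Z$ be the order of $f$ at $Q_i$. As $f$ is a quotient of two linear forms, B\'ezout's theorem gives $\sum_i n_i=0$.

Fix a smooth point $P\neq O$ of $A$. By hypothesis, for each $i$ there is a form $F_i$ whose only zero on $A$ is $P$ and whose only zero on $B$ is $Q_i$. Replacing the $F_i$ by powers, we may assume that they have a common degree $d\geq1$. By Fact \ref{fact:curves}(1,2), $F_i$ vanishes to order $da$ at $P$ along $A$, and to order $db$ at $Q_i$ along $B$. Since $\sum_i n_i=0$, the expressions
\[h=\prod_i F_i^{\,n_i},\qquad g=f^{db}/h\]
are rational functions on the plane. Both are regular at $O$, and moreover:
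\begin{itemize}
\item on $A$, the function $h$ is regular away from $P$, and its order at $P$ is $da\sum_i n_i=0$;
\item on $B$, the function $g$ is regular away from the $Q_i$, and its order at $Q_i$ is $db\,n_i-db\,n_i=0$.
\end{itemize}
By Fact \ref{fact:curves}(3), $h$ is constant on $A$ and $g$ is constant on $B$. So $\partial h=\partial g=0$ by \eqref{eq:tangent}, and the Leibniz rule gives
\[0=\partial(gh)=\partial\bigl((x+c)^{db}\bigr)=db\,c^{\,db-1}.\]
This is impossible in characteristic zero.
\end{proof}

\begin{cor}\label{cor:lines}
The set of lines is $0$-definable in $\Var K$.
\end{cor}
\begin{proof}
Definition \ref{defn:linked} is first-order, and a curve is a line if and only if it is freely linked with some curve.
\end{proof}

\section{The bi-interpretation}\label{sec:main}
Fix four points of $\mathbb P^2(K)$, no three on a line, and choose homogeneous coordinates in which they are $[1:0:0]$, $[0:1:0]$, $[0:0:1]$, $[1:1:1]$. In this section definability in $\Var K$ allows these four parameters. We write $(a,b)$ for the point $[a:b:1]$ and $\bar a$ for $(a,0)$. Let $L=\{\bar a\mid a\in K\}$, with the field structure that makes $a\mapsto \bar a$ an isomorphism. The following lemma is classical once the lines are available.

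\begin{lem}\label{lem:coordinates}
The field $L$ and the map $(\bar a,\bar b,\bar c)\mapsto[a:b:c]$, on the non-zero triples, are definable in $\Var K$.
\end{lem}
\begin{proof}
By Corollary \ref{cor:lines} we can join points by lines. The four parameters thus give the line at infinity, and hence parallelism, as well as the horizontal and vertical lines, the set $L$, the diagonal $y=x$, and the points $\bar0,\bar1$. From $(a,b)$ we reach $\bar a$ by moving vertically to $L$. We reach $\bar b$ by moving horizontally to the diagonal and then vertically to $L$. So the bijection $(\bar a,\bar b)\mapsto(a,b)$ is definable.

The line $y=mx+c$ is the parallel through $(0,c)$ to the line joining $(0,0)$ and $(1,m)$, and it meets the vertical through $\bar a$ at $(a,ma+c)$. Hence $(\bar m,\bar a,\bar c)\mapsto\overline{ma+c}$ is definable, and with it the sum and the product. Finally, $[a:b:c]$ is $(a/c,b/c)$ if $c\neq0$, and otherwise it is the point at infinity of the line joining $(0,0)$ and $(a,b)$.
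\end{proof}

\begin{thm}[Berarducci--Gallinaro]\label{thm:main}
For every algebraically closed field $K$ of characteristic zero, $\Var K$ is bi-interpretable with $(K,\Fin(K))$. The only parameters are four points of $\Var K$, arbitrary provided that no three are collinear, and the formulas do not depend on $K$.
\end{thm}
\begin{proof}
(i) Corollary \ref{cor:curves} interprets $\Var K$ in $(K,\Fin(K))$.

(ii) To interpret $(K,\Fin(K))$ in $\Var K$ we use the field $L$. A curve $D$ not containing $L$ meets it in a finite set. Every finite subset $\{\bar s\mid s\in S\}$ of $L$ arises in this way, by taking for $D$ the projective closure of the graph $y=\prod_{s\in S}(x-s)$. So we represent $\Fin(K)$ by the curves not containing $L$, modulo the definable relation $D\cap L=D'\cap L$, with incidence as membership.

(iii) By Remark \ref{rem:first-sort} it remains to define the two composite isomorphisms on the first sorts. The copy of $(K,\Fin(K))$ inside itself has as its first sort the set of classes $[a:0:c]$ with $c\neq0$, and the isomorphism is the definable map $[a:0:c]\mapsto a/c$. The copy of $\Var K$ inside itself has first sort $(L^3\setminus\{0\})/L^\times$, and the isomorphism sends the class of $(\bar a,\bar b,\bar c)$ to $[a:b:c]$. This is definable by Lemma \ref{lem:coordinates}.

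None of the formulas we have written depends on $K$ or on the choice of the four points.
\end{proof}

\begin{cor}\label{cor:transfer}
The theory of $\Var K$ is undecidable. If $K'$ is also algebraically closed of characteristic zero, then $\Var K\equiv\Var{K'}$ if and only if $(K,\Fin(K))\equiv(K',\Fin(K'))$.
\end{cor}
\begin{proof}
The admissible quadruples of parameters form a $0$-definable set, by Corollary \ref{cor:lines}. Quantifying over them, we translate sentences about either structure into sentences about the other, effectively and independently of $K$. Undecidability follows from Lemma \ref{lem:coding}(2).
\end{proof}

\section{The case of the complex field}\label{sec:complex}
The following statements are also due to \cite{BG}. In (3), the axioms found there have an algebraic meaning, whereas ours are merely a translation scheme.

\begin{prop}\mbox{}
\begin{enumerate}
\item The posets $\Var K$ and $\Var\C$ are elementarily equivalent exactly when the transcendence degree of $K$ is infinite.
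\item A subset of $\N^n$ definable with parameters in $(\C,\Fin(\C))$ is definable in $(\N,+,\cdot)$.
\item The theory of $(\C,\Fin(\C))$ is axiomatized by a recursive set of sentences together with the true sentences of arithmetic, relativized to $\N$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $K$ has infinite transcendence degree. Consider the isomorphisms between a finitely generated subfield of $K$ and one of $\C$, acting also on the finite subsets of these subfields. The identity of $\Q$ is one of them. Each extends to any finitely many further elements, on either side, because both fields are algebraically closed of infinite transcendence degree. So they form a back and forth system, and are elementary maps. Thus $(K,\Fin(K))\equiv(\C,\Fin(\C))$, and if $K\subseteq\C$ the inclusion is elementary.

(1) By the above and Corollary \ref{cor:transfer}, it suffices to express infinite transcendence degree by a sentence about $(K,\Fin(K))$. For $S$ finite, $b\in\Z[S]$ if and only if $b$ occurs in a finite sequence each of whose terms lies in $S\cup\{1\}$ or is a difference or product of earlier terms. Sequences being finite subsets of $\N\times K$, this is first-order. By Proposition \ref{prop:zeros} we can then say that for each finite $S$ some element is not a root of any non-zero polynomial with coefficients in $\Z[S]$.

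(2) Take a countable algebraically closed $K\subset\C$ of infinite transcendence degree such that $(K,\Fin(K))$ contains the parameters. The given formula defines the same subset of $\N^n$ in this elementary substructure. The algebraic closure of a computable field has a computable presentation \cite{Rab}, so $K\cong\overline{\Q(t_1,t_2,\dots)}$ has one. Coding finite sets by numbers, we obtain a copy of $(K,\Fin(K))$ definable in $(\N,+,\cdot)$, in which the map $k\mapsto k\cdot1_K$ is computable. The claim follows by pulling back along this map.

(3) This copy gives a computable map $\sigma\mapsto\sigma^*$ on sentences such that $(\C,\Fin(\C))\models\sigma$ if and only if $(\N,+,\cdot)\models\sigma^*$. Take as the recursive set all the sentences $\sigma\leftrightarrow(\sigma^*)^{\N}$. They hold in $(\C,\Fin(\C))$, and together with relativized true arithmetic they imply every $\sigma$ which holds there.
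\end{proof}

\end{document}
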